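\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{exam}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\fin}{$\quad_{\blacksquare}$}

\title{Naishul's theorem for invariant tori of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
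\maketitle
\begin{abstract}
We show that the normal rotation number of a quasi-periodic invariant torus of codimension two is a topological invariant, unless the torus is attracting or repelling. No holomorphic structure, invariant volume, linking property or fibred structure is required. For fibred maps and fibred conjugacies we prove the corresponding result over any ergodic base.
\end{abstract}

\section{Introduction}
Poincar\'e attached an average angular speed to every orientation preserving circle homeomorphism, and orientation preserving changes of coordinates leave this number unchanged. Near a fixed point of a surface map the matter is more delicate. If the derivative is a rotation, its angle is clearly an invariant of smooth conjugacy. A continuous conjugacy, however, may twist infinitely many times around the point. Nevertheless the following holds.

\begin{theo}[Naishul \cite{NAIS82}]
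Consider two germs of planar diffeomorphisms, both holomorphic or both area preserving, whose derivatives at the fixed origin are rotations. If an orientation preserving homeomorphism fixing the origin conjugates them, then the two rotations have the same angle\fin
\end{theo}

Gambaudo and P\'ecou \cite{GAPE95} traced this invariance to the {\it linking property}, that is, the existence of long orbit segments which stay near the fixed point but start and end at a definite distance from it. Gambaudo, Le Calvez and P\'ecou \cite{GAPELE96} then used prime ends to reach the optimal planar statement: the angle is invariant unless the germ is a topological contraction or dilation. For holomorphic germs, see also P\'erez-Marco \cite{PERE97}. Later Le Roux \cite{LERO08} proved that, with these two exceptions, a germ without the linking property is topologically a Leau-Fatou flower.

In higher dimensions the fixed point is replaced by a quasi-periodic invariant torus of codimension two, and the angle by the speed at which normal vectors turn. We know of two invariance results, and each needs additional structure. Gambaudo and P\'ecou \cite{GAPE95} assume the linking property, which holds for volume preserving maps. Ponce \cite{PONC09} treats indifferent invariant curves of skew products over an irrational rotation. In his theorem both maps are holomorphic on the fibres, and the conjugacy preserves each fibre and is isotopic to the identity. He leaves open whether such maps have the linking property, and points out that no counterpart of Le Roux's alternative is available. Fibred flowers were later constructed in \cite{PONC10} for certain maps whose multiplier is a root of unity.

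In this work we prove the full analogue of the theorem of Gambaudo, Le Calvez and P\'ecou in every dimension: {\it the normal rotation number is a topological invariant whenever the torus is neither attracting nor repelling} (Theorem \ref{main}). The maps need not be holomorphic, conservative or fibred, and the conjugacy is arbitrary. The frequencies of the torus are only assumed to be non resonant, and for every resonant frequency vector we give a real analytic counterexample. We also determine the rotation numbers which force the linking property in Ponce's setting (Theorem \ref{link} and Example \ref{flower}). Finally, we show that for fibred maps and fibred conjugacies the rotation in the base can be replaced by any homeomorphism with an ergodic measure (Theorem \ref{base}).

In place of prime ends we use a homological index, built as in the Conley theory of maps \cite{FRRI00}, but on the universal cover of the complement of the torus. When the index is finite, an argument in the spirit of Milnor's \cite{MILN68} shows that the torus attracts or repels. When it is infinite, a valuation produces a resonance which conjugacies preserve. The idea of studying modules over Laurent polynomial rings through valuations comes from Bergman \cite{BERG71} and Bieri--Groves \cite{BIGR84}.

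\section{Invariant tori and fibred maps}\label{setting}
Let $\T^d=\R^d/\Z^d$ and $\cT=\T^d\times\{0\}\subset\T^d\times\C$. By a {\it local homeomorphism} we mean a homeomorphism between two open neighborhoods of $\cT$ which maps $\cT$ onto itself. A local homeomorphism $F=(F_1,F_2)$ is {\it admissible} if
\begin{itemize}
\item[i)] the map $T=F_1(\cdot,0)$ of $\T^d$ is uniquely ergodic and homotopic to the identity;
\item[ii)] $F_2(\theta,z)=A_\theta z+o(|z|)$ uniformly in $\theta$, where $\theta\mapsto A_\theta\in GL^+(2,\R)$ is continuous and homotopic to a constant.
\end{itemize}
Condition i) holds when $T$ is conjugate to a minimal translation. The last part of ii) is the zero degree condition of \cite{PONC09}, which serves to define the rotation number. The component $F_1$ may depend on $z$, and is merely continuous.

The action on normal directions is the homeomorphism
\[
f(\theta,\phi)=\Big(T\theta,\ \frac1{2\pi}\arg\big(A_\theta e^{2\pi i\phi}\big)\Big)
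\]
of $\T^{d+1}$. For any lift $\tilde f$ to $\R^{d+1}$, the sequence $(\tilde f^n-id)/n$ converges uniformly to a constant vector. For the first $d$ coordinates this is unique ergodicity. For the last one it is Herman's theorem on circle homeomorphisms forced by a uniquely ergodic map \cite[\S5]{HERM83}. We denote the limit, modulo $\Z^{d+1}$, by
\[
\omega(F)=\big(\alpha(F),\varrho(F)\big)\in\T^d\times\T^1,
\]
and call $\varrho(F)$ the {\it normal rotation number}. A vector $\beta$ is {\it resonant} if $m\cdot\beta\in\Z$ for some integer vector $m\neq0$.

The torus is {\it attracting} if it has a neighborhood $U$ on which all the positive iterates are defined, such that every neighborhood of $\cT$ contains $F^n(U)$ for all large $n$. It is {\it repelling} if it is attracting for $F^{-1}$. Any local homeomorphism $H$ acts on $H_1(\T^d\times\C^*;\Z)=\Z^{d+1}$ by a matrix $H_*\in GL(d+1,\Z)$. Our main result is the

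\begin{theo}[Naishul's theorem for invariant tori]\label{main}
Let $F$ and $G$ be admissible, and let $H$ be any local homeomorphism such that $H\circ F=G\circ H$ near $\cT$. Suppose that $\alpha(F)$ is not resonant and that $\cT$ is neither attracting nor repelling for $F$. Then
\[
\omega(G)=H_*\,\omega(F).
\]
In particular $\varrho(G)=\varrho(F)$ if $H$ is isotopic to the identity through local homeomorphisms.
\end{theo}

Let $F(\theta,z)=(\theta+\alpha,f_\theta(z))$ be a fibred holomorphic map over an irrational rotation, whose zero section is invariant, of zero degree and {\it indifferent}, meaning that $\int\log|f_\theta'(0)|d\theta=0$. Then $F$ is admissible and $\varrho(F)$ is the fibred rotation number $\frac1{2\pi i}\int\log f'_\theta(0)d\theta$. If the curve were attracting or repelling, some iterate of $F$ or $F^{-1}$ would map a tube $\T^1\times\D_r$ into $\T^1\times\D_{r/2}$, and the Schwarz lemma would contradict indifference. Hence Theorem \ref{main} contains the theorem of \cite{PONC09}.

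We say that $F$ has the {\it linking property} if for every neighborhood $V$ of $\cT$ there is a neighborhood $W$ of $\cT$ such that $V$ contains arbitrarily long orbit segments with both endpoints outside $W$.

\begin{theo}\label{link}
Let $F$ be admissible, with $\omega(F)$ not resonant. Then $\cT$ is attracting, or $\cT$ is repelling, or $F$ has the linking property.
\end{theo}

This is the arithmetical part of Le Roux's alternative. We do not claim a topological normal form for the maps without the linking property. The next examples show that the arithmetical hypotheses of both theorems are optimal, and that attracting and repelling tori must be excluded.

\begin{exam}\rm
Put $R_c(\theta,z)=(\theta,e^{2\pi ic}z)$. Suppose that $F$ commutes with every $R_c$, and that $\tau\circ F=\tau+1$ for some continuous function $\tau$ of $(\theta,|z|)$, defined for $z\neq0$. Then $H(p)=R_{c\tau(p)}(p)$ extends to a local homeomorphism isotopic to the identity, and $H\circ F=(R_c\circ F)\circ H$. So the normal rotation number can be changed at will. This applies to the contraction $F(\theta,z)=(\theta+\alpha,z/e)$, with $\tau=-\log|z|$.

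Now let $\alpha$ be resonant, say $m\cdot\alpha\in\Z$ with $m\neq0$, and put $w=|z|^2e^{2\pi im\cdot\theta}$. The real analytic vector field
\[
\dot\theta=\frac{\mathrm{Im}\,w}{2\pi|m|^2}\,m,\qquad \dot z=\frac{\mathrm{Re}\,w}{2}\,z
\]
satisfies $\dot w=w^2$. Let $F$ be its time one map followed by the translation $\theta\mapsto\theta+\alpha$. This map is tangent to $(\theta+\alpha,z)$ along $\cT$, and $w\circ F=w/(1-w)$. Points with $w>0$ move away from $\cT$ and points with $w<0$ move towards it, so $\cT$ is neither attracting nor repelling. Yet the construction above applies with $\tau=-\mathrm{Re}(1/w)$, and all the maps $R_c\circ F$ are conjugate\fin
\end{exam}

\begin{exam}\label{flower}\rm
Let $d=1$ and let $\alpha$ be irrational. Suppose that $m_0\alpha+m_1\varrho\in\Z$ for integers $m_0$ and $m_1\geq1$. Put $w=e^{2\pi im_0\theta}z^{m_1}$ and
\[
F(\theta,z)=\big(\theta+\alpha,\ e^{2\pi i\varrho}z(1-w)^{-1/m_1}\big).
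\]
Again $-\mathrm{Re}(1/w)$ increases by $1$ at each step, so the linking property fails. Together with Theorem \ref{link}, this shows that the indifferent fibred holomorphic maps with rotation numbers $(\alpha,\varrho)$ all have the linking property if and only if $1,\alpha,\varrho$ are rationally independent\fin
\end{exam}

\paragraph{Fibred maps over an arbitrary base.}
Let $T$ now be any homeomorphism of a compact metric space $X$, and $\mu$ an ergodic invariant probability measure. A {\it fibred map} is a homeomorphism $F(x,z)=(Tx,f_x(z))$ between open neighborhoods of $X\times\{0\}$ such that $f_x(z)=A_xz+o(|z|)$ uniformly, with $A:X\to GL^+(2,\R)$ continuous. We write $F^n(x,z)=(T^nx,f^n_x(z))$. A {\it fibred conjugacy} is a homeomorphism $H(x,z)=(x,h_x(z))$ between such neighborhoods, where each $h_x$ fixes $0$ and preserves orientation.

A {\it lift} $\tilde F$ is a choice of lifts $\tilde f_x$ to the universal cover of a small punctured disc, whose value at a given point is a bounded Borel function of $x$. Lifts of $H$ are defined likewise. They always exist, so no condition on degrees is needed. Each $\tilde f_x$ determines a lift $a_x:\R\to\R$ of the action of $A_x$ on directions. The compositions $a_x^n=a_{T^{n-1}x}\circ\dots\circ a_x$ satisfy
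\begin{equation}\label{quasi}
\big|a_x^{n+l}(0)-a_x^n(0)-a^l_{T^nx}(0)\big|\leq1.
\end{equation}
By Kingman's subadditive ergodic theorem, $a^n_x(0)/n$ converges almost everywhere to a constant $\varrho(\tilde F,\mu)\in\R$. We call $x$ {\it neutral} if there is no disc around $0$ on which the maps $f^n_x$ are defined and tend uniformly to $0$ as $n\to+\infty$, and no such disc for $n\to-\infty$.

\begin{theo}\label{base}
Let $F,G$ be fibred maps over $T$, and $H$ a fibred conjugacy, with lifts such that $\tilde H\circ\tilde F=\tilde G\circ\tilde H$. If $\mu$-almost every point is neutral for $F$, then $\varrho(\tilde F,\mu)=\varrho(\tilde G,\mu)$. This is the case when the maps $f_x$ are holomorphic and $\int\log|f_x'(0)|d\mu=0$.
\end{theo}

The paper is organized as follows. In Section \ref{charts} we regard a conjugacy as a second system of angular coordinates, and we build a Lyapunov function when the linking property fails. In Section \ref{index} we use this function to define the index, and we prove Theorems \ref{main} and \ref{link}. Section \ref{fibred}, which is independent of these two, contains the proof of Theorem \ref{base}.

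\section{Rotation vectors and the linking property}\label{charts}
Let $k=d+1$. Using $\phi=\frac1{2\pi}\arg z$ and $y=-\log|z|$, we identify $\T^d\times\C^*$ with $M=\T^k\times\R$. The torus $\cT$ becomes the {\it end} $y=+\infty$. The universal cover is $\tilde M=\R^k\times\R$, and $\tilde S$ stands for the full preimage of a set $S\subset M$. We fix an admissible map $F$ and a lift $\tilde F$, defined for large $y$. It commutes with the action of $\Z^k$.

A {\it chart} is a $\Z^k$-equivariant homeomorphism $(\xi,\eta)$ between two invariant open subsets of $\R^k\times\R$, each containing an upper half space, with the following properties:
\begin{itemize}
\item[i)] $\eta\to+\infty$ if and only if $y\to+\infty$;
\item[ii)] there is a continuous map $\tilde f:\R^k\to\R^k$ commuting with $\Z^k$, such that $\xi\circ\tilde F-\tilde f\circ\xi\to0$ uniformly as $y\to+\infty$;
\item[iii)] $(\tilde f^n-id)/n$ converges uniformly to a vector $\omega\in\R^k$.
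\end{itemize}
We call $\omega$ the {\it rotation vector} of the chart. The identity of $\tilde M$ is a chart, and its rotation vector represents $\omega(F)$.

\begin{lema}\label{pseudo}
For every chart and every $\eps>0$ there are $\delta,C>0$ such that any sequence $\xi_0,\dots,\xi_n$ in $\R^k$ with $|\xi_{i+1}-\tilde f(\xi_i)|\leq\delta$ satisfies $|\xi_n-\xi_0-n\omega|\leq\eps n+C$.
\end{lema}
\pf Choose $l\geq1$ with $|\tilde f^l-id-l\omega|\leq\eps l/2$. Since $\tilde f$ is uniformly continuous, for small $\delta$ we get $|\xi_{i+l}-\xi_i-l\omega|\leq\eps l$. Cut the sequence into blocks of length $l$ and a remainder of bounded length\fin

\medskip
The next lemma is the argument of Gambaudo and P\'ecou.
\begin{lema}\label{gp}
Let $(\xi,\eta)$ and $(\xi',\eta')$ be charts with rotation vectors $\omega$ and $\omega'$. If $F$ has the linking property, then $\omega=\omega'$. In any case, if a coordinate of $\xi'-\xi$ is bounded near the end, then the same coordinate of $\omega'-\omega$ vanishes.
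\end{lema}
\pf The function $u=\xi'-\xi$ descends to a continuous function near the end of $M$. Given $\eps>0$, Lemma \ref{pseudo} yields
\[
|u(F^np)-u(p)-n(\omega'-\omega)|\leq2\eps n+C
\]
for all the orbit segments in some region $\{y\geq y_\eps\}$. Such segments can be arbitrarily long, which proves the second assertion. Under the linking property their endpoints can moreover be kept in a compact subset of this region, where $u$ is bounded. This proves the first one\fin

\medskip
{\it From here through Section \ref{infinite} we assume that $F$ does not have the linking property}, and we fix two charts. After adding a constant to $y$, we may suppose that $F$, $F^{-1}$ and both charts are defined for $y>-2$, and that there are integers $n_0<n_1<\cdots$ such that every orbit segment in $\{y\geq-1\}$ with both endpoints in $\{y\leq i\}$ has length at most $n_i$. Put $N=\{y\geq0\}\subset M$.

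\begin{lema}\label{abel}
There is a continuous function $\tau:N\to\R$ such that $\tau(Fp)=\tau(p)+1$ whenever $p$ and $Fp$ belong to $N$.
\end{lema}
\pf We compute a barycentre of time along each orbit. Let $\kappa:M\to[0,1]$ be continuous, equal to $1$ on $N$ and to $0$ on $\{y\leq-1\}$. Let $\beta:M\to(0,1]$ be continuous, with $\beta\leq2^{-i}(2n_i+1)^{-2}$ on $\{i-1\leq y\leq i\}$ for all $i\geq0$. For $p\in N$ and $n\in\Z$ put
\[
u_n(p)=\beta(F^np)\prod_{l}\kappa(F^lp),
\]
where $l$ runs over the integers between $0$ and $n$, both included. The value is understood to be $0$ as soon as one of these iterates has $y\leq-1$. These functions are continuous, and $u_0>0$. If $y(p)\leq i$, $y(F^np)\leq i$ and $u_n(p)\neq0$, then $|n|\leq n_i$. Hence, for $y(p)\leq j$,
\[
\sum_{|n|>n_j}(1+|n|)u_n(p)\leq\sum_{i>j}2^{-i}.
\]
So both series in $\tau=-\sum nu_n/\sum u_n$ converge locally uniformly. If $p$ and $Fp$ lie in $N$, then $u_n(Fp)=u_{n+1}(p)$ for every $n$, which gives $\tau(Fp)=\tau(p)+1$\fin

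\section{The index of a map without the linking property}\label{index}
The aim of this section is the following result, from which Theorems \ref{main} and \ref{link} will be deduced.

\begin{prop}\label{resonance}
Suppose that $F$ does not have the linking property and that $\cT$ is neither attracting nor repelling. If $\omega$ and $\omega'$ are the rotation vectors of two charts, then there is $m\in\Z^k\setminus\{0\}$ such that
\[
m\cdot\omega=m\cdot\omega'\in\Z.
\]
\end{prop}

\subsection{A simplicial model}
The set $E=\{p\in N: y(p)=0\text{ or }y(Fp)\leq0\}$ is compact. Subtracting a constant from $\tau$, we assume that $\tau<0$ on $E$. Then
\begin{equation}\label{forward}
F^n\big(\{\tau\geq0\}\big)\subset\{\tau\geq n\}\subset N\qquad\text{for all }n\geq0.
\end{equation}
Note that $y\to+\infty$ when $|\tau|\to\infty$, since $\tau$ is continuous on $N$. Let $\Phi:N\to N$ be $F$ followed by the retraction $y\mapsto\max(y,0)$, and let $\tilde\Phi$ be the lift given by $\tilde F$.

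We choose a locally finite triangulation of $N$, fine enough for the following two conditions. First, $\tau$ oscillates by at most $1/2$ on each simplex. Second, the diameter of a lifted simplex, measured in either chart, tends to $0$ as the simplex goes to the end. This is possible because any triangulation has a subdivision finer than a given open cover. Simplices are always closed. By the simplicial approximation theorem there is a map $\psi:N\to N$, simplicial from a subdivision to our triangulation, such that $\psi(p)$ lies in the smallest simplex containing $\Phi(p)$. See \cite[\S16]{MUNK84} for both facts. The map $\psi$ is cellular. Lifting the linear homotopy from $\Phi$ to $\psi$, we get a $\Z^k$-equivariant lift. We denote this lift and its chain map by $\psi$ as well.

Write $\sigma\to\sigma'$ if $\sigma'$ is a face, proper or not, of a simplex which meets $\Phi(\sigma)$. Arrows in $\tilde N$ are defined in the same way with $\tilde\Phi$. A {\it path} is a sequence of consecutive arrows. The successors of $\sigma$ form a finite subcomplex containing $\psi(\sigma)$. So every simplex of the chain $\psi^n\sigma$ ends a path of length $n$ starting at $\sigma$. Putting $t(\sigma)=\min_\sigma\tau$, we obtain from Lemma \ref{abel}
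\begin{equation}\label{step}
\sigma\cap E=\emptyset\ \text{ and }\ \sigma\to\sigma'\quad\Longrightarrow\quad t(\sigma')\geq t(\sigma)+\frac12.
\end{equation}

Let $L$ be the subcomplex of the simplices with $t\geq0$. It is disjoint from $E$, and closed under arrows by (\ref{step}). Let $S$ be the finite subcomplex formed by the simplices meeting $E$ and their faces. Let $P$ consist of $L$, $S$ and all the simplices reached by paths starting in $S$. This is also a subcomplex closed under arrows. For a simplex $\sigma$ of $\tilde N$ and a chart $(\xi,\eta)$, we write $\xi(\sigma)$ for the value of $\xi$ at the barycentre.

\begin{lema}\label{model}\leavevmode
\begin{itemize}
\item[i)] $P$ has finitely many simplices outside $L$. Every path of length at least $2|t(\sigma)|$ starting at $\sigma$ ends in $P$.
\item[ii)] In each of the two charts, $|\xi(\sigma')-\xi(\sigma)|$ is bounded over all the arrows $\sigma\to\sigma'$ of $\tilde N$. For every $\eps>0$ there is $C$ such that every path $\sigma_0\to\dots\to\sigma_n$ of simplices disjoint from $\tilde E$ satisfies
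\[
|\xi(\sigma_n)-\xi(\sigma_0)-n\omega|\leq\eps n+C.
\]
\end{itemize}
\end{lema}
\pf i) A shortest path from $S$ to a simplex outside $L$ does not return to $S$. There are finitely many choices for its first arrow. After this arrow $t$ increases by at least $1/2$ at each step and ends negative. So these paths have bounded length, and there are finitely many of them. Next, a path which ends outside $P$ stays outside $P$, so (\ref{step}) applies to all its arrows. Since $t$ ends negative, its length is less than $2|t(\sigma)|$.

ii) By the definition of a chart and the choice of the triangulation, $|\xi(\sigma')-\tilde f(\xi(\sigma))|$ tends to $0$ as the arrow $\sigma\to\sigma'$ goes to the end. Thus it exceeds the number $\delta$ of Lemma \ref{pseudo} only for finitely many arrows modulo $\Z^k$. This gives the first assertion. Along a path disjoint from $\tilde E$ the function $t$ is strictly increasing, so each of these exceptional classes of arrows occurs at most once. Cut the path at these arrows and apply Lemma \ref{pseudo} to the pieces\fin

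\medskip
All chains and homology groups will have coefficients in the field $\Ft$. Let $\Lambda=\Ft[\Z^k]$ and $\cR=\Lambda[s,s^{-1}]$. The simplicial chain complexes
\[
\cC'=C_*(\tilde P,\tilde L)\ \subset\ \cC=C_*(\tilde N,\tilde L)
\]
are free over $\Lambda$ and invariant under $\psi$. By Lemma \ref{model}, $\cC'$ has finite rank, and each element of $\cC$ is sent into $\cC'$ by some power of $\psi$. Consider
\[
\cD=\varinjlim\big(\cC\xrightarrow{\psi}\cC\xrightarrow{\psi}\cdots\big).
\]
This is a complex of $\cR$-modules, where $s$ acts as $\psi$. It is flat over $\Lambda$, being a direct limit of free modules, and it is generated over $\cR$ by the image of $\cC'$. As $\cR$ is Noetherian, the {\it index}
\[
\cI=H_*(\cD)=\varinjlim H_*(\tilde N,\tilde L)
\]
is a finitely generated $\cR$-module.

\subsection{The case of a finite index}
\begin{lema}\label{finite}
If $L$ is empty, then $\cT$ is repelling. If $L$ is not empty and $\cI$ is a finite set, then $\cT$ is attracting.
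\end{lema}
\pf If $L$ is empty, then $\tau<1/2$ on $N$. The set $\{p\in N:F^{-1}p\notin N\}$ has compact closure, so $\tau>-b$ on it for some positive integer $b$. Take a neighborhood of the end in $N$ whose first $b+1$ backward iterates lie in $N$, and a point $p$ in it. If $n\geq b+1$ and the first $n$ backward iterates of $p$ lie in $N$, then $\tau(F^{-n}p)<1/2-n<-b$, so the next one lies in $N$ too. Hence this bound holds for all large $n$, and $\cT$ is repelling.

Suppose now that $L\neq\emptyset$ and that $\cI$ is finite. Put $J_j=\varinjlim H_j(\tilde L)$. Since $\tilde N$ is contractible, the exact sequence of the pair shows that these groups are finite. The augmentation $J_0\to\Ft$ is onto. Choose a subgroup $\Gamma\subset\Z^k$ of finite index which acts trivially on all the $J_j$. The Cartan--Leray spectral sequence $H_i(\Gamma;H_j(\tilde L))\Rightarrow H_{i+j}(\tilde L/\Gamma)$ of this free action is natural \cite[VII.7]{BROW82}, and direct limits are exact. So we get a spectral sequence
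\[
H_i(\Gamma;J_j)\ \Longrightarrow\ \varinjlim H_{i+j}(\tilde L/\Gamma).
\]
As $\Gamma\cong\Z^k$ acts trivially, the left side vanishes for $i>k$ and equals $J_j$ for $i=k$. Let $j$ be the largest degree with $J_j\neq0$. The corner term survives, and $\varinjlim H_{k+j}(\tilde L/\Gamma)=J_j$. But $\tilde N/\Gamma\cong\T^k\times[0,\infty)$ has dimension $k+1$ and carries no nonzero $(k+1)$-cycle, so its subcomplexes have no homology above degree $k$. Therefore $j=0$. By naturality, the map
\[
J_0=\varinjlim H_k(\tilde L/\Gamma)\longrightarrow H_k(\tilde N/\Gamma)=\Ft
\]
is the augmentation, which is onto. Thus $\tilde L/\Gamma$ carries a $k$-cycle homologous to the boundary torus of $\tilde N/\Gamma$. By the intersection number modulo $2$, this cycle meets every proper ray starting at the boundary.

Rays of $N$ lift to $\tilde N/\Gamma$. So the projection of the cycle is a compact set $Z\subset L$ separating $\partial N$ from the end. The component $U$ of $N\setminus Z$ which is a neighborhood of the end is open in $M$, and its frontier lies in $Z$. We claim that for all $n\geq0$ the map $F^n$ is defined on $\overline U$ and
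\[
\min_{\overline U}\,y\circ F^n\geq\min_Z\,y\circ F^n.
\]
By (\ref{forward}) the right side is nonnegative, so the claim for $n$ implies that $F^{n+1}$ is defined on $\overline U$. Whenever $F^n$ is defined on $\overline U$, the function $y\circ F^n$ tends to $+\infty$ at the end, and so attains its minimum. Being an open map on $U$, it attains it on $Z$. This proves the claim. By (\ref{forward}) the right side tends to $+\infty$, hence $\cT$ is attracting\fin

\subsection{The case of an infinite index}\label{infinite}
By a {\it function field} we mean a finitely generated extension $\K$ of $\Ft$ of transcendence degree one. We use the following classical facts \cite[Chapter 1]{STIC09}. Each place of $\K$ gives a valuation $v:\K^*\to\Z$, extended by $v(0)=+\infty$, and has a degree $\deg v>0$. For $x\in\K^*$ one has $v(x)=0$ for all but finitely many places, and the product formula holds:
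\begin{equation}\label{product}
\sum_v(\deg v)\,v(x)=0.
\end{equation}
If $x$ is transcendental over $\Ft$, then $v(x)\neq0$ for some $v$.

\begin{lema}\label{eigen}
Suppose that $\cI$ is infinite. Then there are a function field $\K$, a ring homomorphism $\chi:\cR\to\K$ whose image generates the field $\K$, integers $j\geq0$ and $q\geq1$, and an additive map $\lambda:\cC_j\to\K$ such that, with $a=\chi(s)$,
\begin{itemize}
\item[i)] $\lambda(g\cdot c)=\chi(g)\lambda(c)$ for $g\in\Z^k$ and $c\in\cC_j$;
\item[ii)] $\lambda\circ\psi^q=a^q\lambda$;
\item[iii)] $\lambda$ vanishes on the boundaries of $\cC$, but not on all its cycles.
\end{itemize}
\end{lema}
\pf The finitely generated $\Ft$-algebra $\cR/\mathrm{Ann}\,\cI$ is infinite, so it has positive Krull dimension. Hence there is a prime ideal $\pp\supset\mathrm{Ann}\,\cI$ such that $\cR/\pp$ has dimension one. Let $\K$ be the fraction field of $\cR/\pp$, and $\chi$ the natural map. The localization $\cI_\pp=H_*(\cD_\pp)$ is not zero. Let $j$ be the lowest degree in which it is not zero. By Nakayama's lemma there is a nonzero $\cR_\pp$-linear map $\lambda_0:H_j(\cD_\pp)\to\K$.

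We first represent $\lambda_0$ by a cochain. Let $\cZ_i$ be the module of $i$-cycles of $\cD_\pp$, with $\cZ_{-1}=0$. By the choice of $j$, the sequences
\[
0\longrightarrow\cZ_i\longrightarrow(\cD_\pp)_i\longrightarrow\cZ_{i-1}\longrightarrow0,\qquad 0\leq i\leq j,
\]
are exact. Their middle terms are flat over $\Lambda$, and by induction so are the $\cZ_i$. The last sequence therefore stays exact after tensoring with $\K$ over $\Lambda$. It follows that every $\Lambda$-linear map $\cZ_j\to\K$ extends to $(\cD_\pp)_j$. Extend the map given by $\lambda_0$ and pull it back to $\cC'_j$. We obtain $\lambda_1\in\mathrm{Hom}_\Lambda(\cC'_j,\K)$ which vanishes on the boundaries of $\cC'$ and satisfies $\lambda_1\circ\psi=a\lambda_1$ on its cycles. It does not vanish on all these cycles, because their classes generate $H_j(\cD_\pp)$.

The operator $\psi^*$ acts on the finite dimensional $\K$-vector space $\mathrm{Hom}_\Lambda(\cC'_j,\K)$. Write its characteristic polynomial as $(Y-a)^\nu Q(Y)$ with $Q(a)\neq0$, and put $\lambda=Q(\psi^*)\lambda_1$. On cycles $\lambda=Q(a)\lambda_1$. Moreover $(\psi^*-a)^\nu\lambda=0$. Since the characteristic is $2$, this gives $\lambda\circ\psi^q=a^q\lambda$ for $q=2^\nu$. Finally we extend $\lambda$ to $\cC_j$ by $\lambda(c)=a^{-n}\lambda(\psi^nc)$, where $n$ is any sufficiently large multiple of $q$. The three properties pass to the extension\fin

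\medskip
For each place $v$ of $\K$, let $m_v\in\Z^k$ be the vector such that $v(\chi(g))=m_v\cdot g$ for all $g\in\Z^k$. Neither $m_v$ nor $a$ refers to one chart rather than the other. The next lemma ties them to both rotation vectors.

\begin{lema}\label{ineq}
Suppose that $L\neq\emptyset$ and that $\cI$ is infinite. Let $\omega$ be the rotation vector of either chart. Then $m_v\cdot\omega\leq v(a)$ for every place $v$.
\end{lema}
\pf Let $(\xi,\eta)$ be the chart, and fix $v$ and $\eps>0$. The letter $C$ denotes constants independent of the integers $n$ and $l$ below. We regard $\lambda$ as a cocycle on $\tilde N$ which vanishes on $\tilde L$. Modulo $\Z^k$ there are finitely many simplices of $\tilde P$ outside $\tilde L$. So property i) of Lemma \ref{eigen} gives
\begin{equation}\label{bound}
m_v\cdot\xi(\sigma)\leq v(\lambda(\sigma))+C\qquad\text{for every $j$-simplex $\sigma$ of $\tilde P$.}
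\end{equation}
Take a $j$-chain $c$ of $\tilde N$ with $\partial c$ in $\tilde L$ and $\lambda(c)\neq0$. We have $j\geq1$, because $H_0(\tilde N,\tilde L)=0$.

Let $n$ be a large multiple of $q$. Each simplex of $\psi^n\partial c$ ends a path of length $n$ in $\tilde L$ which starts in $\partial c$. By (\ref{step}) it has $t\geq n/2$, so it is close to the end. Fix $\eta_0$ such that the image of $\tilde N$ under the chart contains $\R^k\times[\eta_0,\infty)$. By Lemma \ref{model}, for large $n$ the cycle $\psi^n\partial c$ is supported in
\[
\Omega_n=\big\{\,|\xi-n\omega|\leq\eps n+C,\ \ \eta\geq\eta_0\,\big\}\subset\tilde N.
\]
This set is convex in the chart, hence contractible. Also $\psi^n\partial c=\partial\psi^nc$ is a reduced cycle. So $\psi^n\partial c=\partial c_n$, where $c_n$ is a chain in the subcomplex generated by the simplices meeting $\Omega_n$. The cycle $c_n-\psi^nc$ bounds in $\tilde N$, hence $\lambda(c_n)=a^n\lambda(c)$. By the ultrametric inequality, some simplex $\sigma_0$ of $c_n$ satisfies
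\begin{equation}\label{start}
v(\lambda(\sigma_0))\leq nv(a)+v(\lambda(c)),\qquad|\xi(\sigma_0)-n\omega|\leq\eps n+C.
\end{equation}

We now follow this simplex until it enters $\tilde P$. If $\sigma_0$ is not in $\tilde P$, the identity $\lambda(\psi^q\sigma_0)=a^q\lambda(\sigma_0)$ and the ultrametric inequality give a path $\sigma_0\to\dots\to\sigma_q$ with $v(\lambda(\sigma_q))\leq v(\lambda(\sigma_0))+qv(a)$. We repeat this step as long as the last simplex is not in $\tilde P$. By Lemma \ref{model} the process stops. We get a path $\sigma_0\to\dots\to\sigma_l$, with $l\geq0$ and $\sigma_l$ in $\tilde P$, such that
\[
v(\lambda(\sigma_l))\leq(n+l)v(a)+C.
\]
Apart from the last $q$ at most, its simplices are not in $\tilde P$, and so are disjoint from $\tilde E$. Lemma \ref{model} and (\ref{start}) then give
\[
|\xi(\sigma_l)-(n+l)\omega|\leq\eps(n+l)+C.
\]
Substituting both estimates in (\ref{bound}), we obtain
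\[
m_v\cdot\omega\leq v(a)+\eps|m_v|+\frac{C}{n+l}.
\]
Let $n\to\infty$ and then $\eps\to0$\fin

\medskip
\noindent{\it Proof of Proposition \ref{resonance}. }
By Lemma \ref{finite}, $L$ is not empty and $\cI$ is infinite. The product formula (\ref{product}) gives $\sum_v(\deg v)m_v=0$ and $\sum_v(\deg v)v(a)=0$, hence
\[
\sum_v(\deg v)\big(v(a)-m_v\cdot\omega\big)=0.
\]
All the terms are nonnegative by Lemma \ref{ineq}, so they all vanish. The same holds for $\omega'$. Thus
\[
m_v\cdot\omega=m_v\cdot\omega'=v(a)\in\Z\qquad\text{for every }v.
\]
If every $m_v$ were zero, then every $v(a)$ would be zero too. Then $a$ and the elements of $\chi(\Z^k)$ would be algebraic over $\Ft$. This is impossible, since they generate $\K$\fin

\subsection{Invariance of the normal rotation number}
\noindent{\it Proof of Theorem \ref{link}. }
If none of the three conclusions holds, apply Proposition \ref{resonance} with both charts equal to the identity. It shows that $\omega(F)$ is resonant\fin

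\medskip
\noindent{\it Proof of Theorem \ref{main}. }
Let $(\xi,y)$ be the identity chart, with rotation vector $\omega=(\alpha,\varrho)$. Take a lift $\tilde H$ of $H$ near the end. It satisfies $\tilde H(p+g)=\tilde H(p)+H_*g$ for $g\in\Z^k$, and $\tilde G=\tilde H\tilde F\tilde H^{-1}$ is a lift of $G$. Let $\tilde g$ be the corresponding lift of the action of $G$ on normal directions. Then
\[
(\xi',\eta')=\big(H_*^{-1}\,\xi\circ\tilde H,\ y\circ\tilde H\big)
\]
is a chart for $\tilde F$, with associated map $H_*^{-1}\tilde gH_*$. Its rotation vector $\omega'=(\alpha',\varrho')$ represents $H_*^{-1}\omega(G)$. We have to prove that $\omega'=\omega$.

The $\T^d$-component of $H$ is continuous on a whole tube $\T^d\times\overline{\D}_r$. So it lifts to a continuous map $\tilde H_1:\R^d\times\overline{\D}_r\to\R^d$, which gives the first $d$ coordinates of $\tilde H$. In particular $H_*$ is block triangular, with a diagonal block $B\in GL(d,\Z)$. The first $d$ coordinates of $\xi'-\xi$ form the function $B^{-1}\tilde H_1-\theta$. It descends to the compact tube, so it is bounded. By Lemma \ref{gp}, $\alpha'=\alpha$.

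If $F$ has the linking property, the same lemma gives $\omega'=\omega$. Otherwise Proposition \ref{resonance} gives $(m_0,m_1)\in\Z^d\times\Z$, not zero, such that
\[
m_0\cdot\alpha+m_1\varrho=m_0\cdot\alpha+m_1\varrho'\in\Z.
\]
Since $\alpha$ is not resonant, $m_1\neq0$. Therefore $\varrho=\varrho'$\fin

\section{The rotation number over an arbitrary base}\label{fibred}
We use a finite time version of the prime ends arguments of \cite{GAPELE96,PONC09}. Jordan domains take the place of invariant continua, which may reduce to the origin in almost every fibre.

Let $(\phi,y)$ be the coordinates above on the universal cover of $\C^*$. Let $V$ be a closed Jordan domain with $0$ in its interior. Its boundary lifts to a properly embedded line $\gamma_V$, which we order so that $p<p+(1,0)$. Let $e_V(\phi)$ be the lowest point of $\gamma_V$ on the vertical $\{\phi\}\times\R$. The vertical half lines under these points are disjoint and lie below $\gamma_V$. By the Jordan curve theorem, $e_V:\R\to\gamma_V$ is strictly increasing. It also commutes with the unit translation.

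\begin{lema}\label{visible}
Let $0<r_1<r_0$, and let $u:\overline{\D}_{r_0}\to\C$ be an orientation preserving embedding with $u(0)=0$ and $|u|>r_1$ on $\partial\D_{r_0}$. Suppose that $V$ and $u(V)$ lie in $\overline{\D}_{r_1}$. Then any lift $\tilde u$ maps $\gamma_V$ increasingly onto $\gamma_{u(V)}$. If it maps the vertical segment from $(\phi,-\log r_0)$ to $e_V(\phi)$ into the strip $(\phi_1,\phi_2)\times\R$, then
\[
e_{u(V)}(\phi_1)<\tilde u\big(e_V(\phi)\big)<e_{u(V)}(\phi_2).
\]
\end{lema}
\pf The first assertion holds because $\tilde u$ commutes with the unit translation. The image of the segment starts lower than every point of $\gamma_{u(V)}$, and meets this line only at its last point. Prolong it downwards by a vertical half line. The resulting path lies below $\gamma_{u(V)}$, comes from $y=-\infty$ between the half lines under $e_{u(V)}(\phi_1)$ and $e_{u(V)}(\phi_2)$, and never meets them. By the Jordan curve theorem it lands between these two points\fin

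\begin{lema}\label{bridge}
Let $x$ be neutral for $F$, and let $r>0$ be small. There is $\delta>0$ for which one can find integers $n_-,n_+\geq0$ with arbitrarily large sum, and a closed round disc $\Delta$ centred at $0$, such that $f^n_x(\Delta)\subset\overline{\D}_r$ for $-n_-\leq n\leq n_+$, while neither $f_x^{-n_-}(\Delta)$ nor $f_x^{n_+}(\Delta)$ lies in $\D_\delta$.
\end{lema}
\pf This is a variant of Birkhoff's classical argument. Choose $\delta_0$ such that $F$ and $F^{-1}$ map $X\times\D_{\delta_0}$ into $X\times\D_r$. For $\Delta\subset\overline{\D}_r$, let $I(\Delta)$ be the largest interval of integers containing $0$ on which $f^n_x(\Delta)\subset\overline{\D}_r$. At a finite endpoint of $I(\Delta)$ the iterate does not lie in $\D_{\delta_0}$. If $I(\Delta)$ is always finite, we take its endpoints and let $\Delta$ shrink to $0$. Otherwise we fix $\Delta$ with $I(\Delta)$ infinite. As $x$ is neutral, in each infinite direction some subsequence of iterates has diameter bounded from below. We use these subsequences, and the finite endpoint if there is one\fin

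\medskip
\noindent{\it Proof of Theorem \ref{base}. }
Let $a_x$ and $b_x$ be the lifted actions of $F$ and $G$ on directions. Fix $\eps>0$, and let $\varrho^-_\eps$ and $\varrho^+_\eps$ be the rotation numbers of the families $\check a_x=a_x-\eps$ and $\hat b_x=b_x+\eps$. Inequality (\ref{quasi}) holds for all four families. It shows that the rotation number of each one differs by at most $1/n$ from the corresponding integral $\frac1n\int a^n_x(0)d\mu$. By dominated convergence, $\varrho^-_\eps\to\varrho(\tilde F,\mu)$ and $\varrho^+_\eps\to\varrho(\tilde G,\mu)$ as $\eps\to0$.

Apply Kingman's theorem to $T$ and to $T^{-1}$, and use (\ref{quasi}) again. We find a neutral point $x$ such that, writing $x'=T^{-n_-}x$ and $l=n_-+n_+$ with $n_\pm\geq0$,
\begin{equation}\label{twosided}
\frac{\check a^{\,l}_{x'}(0)}{l}\to\varrho^-_\eps\quad\text{and}\quad\frac{\hat b^{\,l}_{x'}(0)}{l}\to\varrho^+_\eps\qquad\text{as }l\to\infty.
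\end{equation}

Choose $r_0$ so small that the fibre maps of $F$, $G$ and $H$ are defined on $\overline{\D}_{r_0}$, and that over this disc the $\phi$-components of $\tilde F$ and $\tilde G$ differ by less than $\eps$ from their actions on directions. Choose $r_1<r_0$ such that all these fibre maps have modulus greater than $r_1$ on $\partial\D_{r_0}$. Finally choose a small $r\leq r_1$ such that the conjugacy relation holds on $X\times\overline{\D}_r$, and $H$ maps this set into $X\times\overline{\D}_{r_1}$.

Take $\delta$, $n_\pm$ and $\Delta$ from Lemma \ref{bridge}. Put $x''=T^{n_+}x$ and
\[
V=f_x^{-n_-}(\Delta),\quad W=f_x^{n_+}(\Delta),\quad V'=h_{x'}(V),\quad W'=h_{x''}(W).
\]
Applying Lemma \ref{visible} at each of the $l$ steps, we get for every $\phi$
\begin{equation}\label{iterate}
\tilde f^{\,l}_{x'}\big(e_V(\phi)\big)\geq e_W\big(\check a^{\,l}_{x'}(\phi)\big),\qquad
\tilde g^{\,l}_{x'}\big(e_{V'}(\phi)\big)\leq e_{W'}\big(\hat b^{\,l}_{x'}(\phi)\big).
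\end{equation}
Over the compact set $X\times\{\delta\leq|z|\leq r_0\}$, the lift $\tilde H$ changes $\phi$ by less than some constant $K-1$, which is independent of $l$. A point of $V$ of maximal modulus lifts to points $e_V(\phi_0+i)$, $i\in\Z$. Their vertical segments lie over the annulus $\delta\leq|z|\leq r_0$. The same is true for $W$. Lemma \ref{visible} at these points and monotonicity give, for every $\phi$,
\begin{equation}\label{ends}
\tilde h_{x'}\big(e_V(\phi)\big)\leq e_{V'}(\phi+K),\qquad
\tilde h_{x''}\big(e_W(\phi)\big)\geq e_{W'}(\phi-K).
\end{equation}
Combining (\ref{iterate}) and (\ref{ends}), we obtain
\[
e_{W'}\big(\check a^{\,l}_{x'}(0)-K\big)\leq\tilde h_{x''}\tilde f^{\,l}_{x'}\big(e_V(0)\big)=\tilde g^{\,l}_{x'}\tilde h_{x'}\big(e_V(0)\big)\leq e_{W'}\big(\hat b^{\,l}_{x'}(K)\big).
\]
Hence $\check a^{\,l}_{x'}(0)\leq\hat b^{\,l}_{x'}(0)+2K+1$. As $l$ can be arbitrarily large, (\ref{twosided}) gives $\varrho^-_\eps\leq\varrho^+_\eps$. Letting $\eps\to0$ we get $\varrho(\tilde F,\mu)\leq\varrho(\tilde G,\mu)$. The same argument with $a_x+\eps$ and $b_x-\eps$ gives the opposite inequality.

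It remains to treat the holomorphic case. Atkinson's theorem \cite{ATKI76} says that, over an ergodic probability measure, the Birkhoff sums of an integrable real function of zero mean accumulate at $0$ almost everywhere. We apply it to $\log|f_x'(0)|$, for $T$ and for $T^{-1}$. For almost every $x$, the numbers $|(f^n_x)'(0)|$ then tend to $0$ neither as $n\to+\infty$ nor as $n\to-\infty$. By Cauchy's inequality such a point is neutral\fin

\end{document}
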